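\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{\large\bf Extreme Singular Values for Disconnected Node Sets in Finite
Fourier and Vandermonde Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Select $M$ consecutive rows and any $k$ columns of the $L\times L$ Fourier
matrix. We prove that the largest singular value is greatest, and the smallest
singular value is least, when the columns are consecutive too. In the limit
$L\to\infty$ the discrete sine kernel on any $k$ integers is shown to have its
spectrum between the extreme eigenvalues of the $k\times k$ prolate matrix, for
every bandwidth. This removes the small bandwidth assumption from a theorem of
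Demanet and Nguyen on super-resolution, as they conjectured to be possible. It
also establishes the Donoho--Stark concentration conjecture for sequences, and
gives the best constant in the $L^2$ form of Tur\'an's lemma on an arc. These
results are deduced from one for nodes off the grid: among $N\times M$
Vandermonde matrices with $N\ge M$ and nodes on the unit circle at least $\delta$
apart, the smallest singular value is least for a single run of nodes at spacing
$\delta$. Explicit bounds are obtained in every dimension, and a factorisation by
reflection symmetry shows that edge intervals are extremal for the discrete
cosine transforms.
\end{abstract}
\medskip
\noindent
AMS classification - primary: 42A05, secondary: 15A18, 15B05, 94A12, 60B20

\section{Introduction}
Slepian's theory of discrete prolate sequences \cite{Sl-78} describes the
spectrum of the discrete sine kernel
\begin{equation}
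 S_\Lambda=\left[\frac{\sin\pi y(j-l)}{\pi(j-l)}\right]_{j,l\in\Lambda},
 \qquad 0<y<1,
\label{sine}
\end{equation}
when $\Lambda$ consists of $k$ consecutive integers. We write $\lambda^-_k(y)$
and $\lambda^+_k(y)$ for the smallest and largest eigenvalues in that case. The
same matrix with $\Lambda\subset\ZZ$ disconnected occurs in several problems,
each of which asks for the worst set of a given size.

The first is super-resolution, the recovery of a sparse sequence from its low
frequencies \cite{Do-92}. Demanet and Nguyen \cite{DN-15} showed that the minimax
error is governed by the least eigenvalue of (\ref{sine}), minimised over all
$\Lambda$ of a given size. They identified consecutive integers as the minimiser
when $y$ is sufficiently small, and conjectured that the resulting estimate needs
no such assumption. Later work on finite Fourier matrices and on clustered nodes
\cite{LL-21,BDGY-20} gives the order of magnitude for small $y$, with constants
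depending on $k$. The conditioning of Fourier submatrices whose rows and columns
are both consecutive is studied in \cite{Ba-22}. The second problem is Tur\'an's
lemma, which limits how small a trigonometric polynomial with $k$ terms can be on
an arc. Nazarov's form of it \cite{Na-93} applies to all measurable sets, and
loses a factor exponential in $k$ against the case of consecutive frequencies.
The third concerns the largest eigenvalue. Donoho and Stark \cite{DS-89}
conjectured that a band limited function is best concentrated on an interval.
For functions on the line and on the circle this was recently proved by Abreu and
Speckbacher \cite{AS-26}, and a stability estimate has followed \cite{Ze-26}.
Their theorem does not cover sequences, since replacing the points of $\Lambda$
by unit intervals alters the quadratic form.

We will prove that for all $k\ge1$, all $0<y<1$, all distinct integers
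$n_1,\dots,n_k$ and all complex $c_1,\dots,c_k$,
\begin{equation}
 \lambda^-_k(y)\sum_{j=1}^k|c_j|^2\le
 \frac1{2\pi}\int_{-\pi y}^{\pi y}\Bigl|\sum_{j=1}^kc_je^{in_j\theta}\Bigr|^2d\theta
 \le\lambda^+_k(y)\sum_{j=1}^k|c_j|^2 .
\label{main}
\end{equation}
The middle term is the quadratic form of (\ref{sine}), so both constants are
attained, and (\ref{main}) answers the three questions above. We also prove the
corresponding statement for the Fourier matrix of every finite order, with the
cases of equality. To our knowledge neither was known for general $k$ and
bandwidth.

The proof has a parallel in the study by Witte, Forrester and Cosgrove
\cite{WFC-00} of gap probabilities on disconnected intervals. Following Tracy and
Widom \cite{TW-94}, they take the positions of the components as the variables,
and use variational equations in which distinct components interact only through
a closed set of boundary quantities. They also exploit Forrester's factorisation
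\cite{Fo-06} of a symmetric problem into two problems on single edge intervals.
In our setting $\det(1-\xi S_\Lambda)$ is the generating function for the gap
probabilities of the discrete sine process, and (\ref{main}) locates its extreme
zeros. We too vary the components, but obtain an inequality in place of a
differential equation, and we use the factorisation to pass to edge intervals.

The proof owes a debt to \cite{AS-26}. The choice of an extremal polynomial with only
real zeros, and the idea of translating one block of its zeros against the rest
to produce a negative second variation, are taken from there. That argument uses
the fact that the extremal set is a level set whose endpoints can move freely,
which has no meaning on a grid. Our way round this has two steps. We first pass
to the complement of $\Lambda$, and only then release the nodes from the grid,
keeping just their minimal separation. (The order matters, as the released
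statement is false for $\Lambda$ itself.) The level set condition is then
replaced by the sign of the Lagrange multipliers of the separation constraints.

Section 2 contains the variational identities, and Section 3 applies them to
Vandermonde matrices with separated nodes. The Fourier matrix is treated in
Section 4, together with the limit which gives (\ref{main}) and explicit bounds
for $\lambda_k^-(y)$. Section 5 concerns reflection symmetry and the cosine
transforms.

\section{The General Formalism}
It is convenient to work with real functions in place of complex polynomials.
\begin{definition}
For $d\ge1$, $V_d$ is the real vector space of real valued functions on
$\mathbb R$ of the form
\begin{equation}
 \phi(\theta)=e^{-i(d-1)\theta/2}p(e^{i\theta}),
\label{V-defn}
\end{equation}
with $p$ a polynomial of degree less than $d$. The mean of a $2\pi$-periodic
function $w$ over a period is denoted $\mean{w}$.
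\end{definition}
The following properties are immediate from (\ref{V-defn}). The space $V_d$ is
closed under translation and differentiation, and
$V_dV_{d'}\subset V_{d+d'-1}$. The product of two members of $V_d$ is
$2\pi$-periodic. A nonzero member has at most $d-1$ real zeros modulo $2\pi$,
counted with multiplicity, and if it vanishes at $z$ then its quotient by
$\sin\frac12(\theta-z)\in V_2$ lies in $V_{d-1}$. Finally, for an arbitrary $p$ of
degree less than $d$, the real and imaginary parts $\phi_1,\phi_2$ of the right
hand side of (\ref{V-defn}) belong to $V_d$, and
\begin{equation}
 |p(e^{i\theta})|^2=\phi_1(\theta)^2+\phi_2(\theta)^2 .
\label{two-squares}
\end{equation}

\begin{definition}
Let $N\ge M$, and let $t=(t_1,\dots,t_N)$ be nodes with
$t_1<\dots<t_N<t_{N+1}:=t_1+2\pi$. We denote by $\lambda(t)$ the square of the
smallest singular value of the $N\times M$ Vandermonde matrix
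$[e^{ilt_j}]_{1\le j\le N,\,0\le l<M}$, and put
\begin{equation}
 \ell(w)=\sum_{j=1}^Nw(t_j)-\lambda(t)\mean{w}.
\label{ell}
\end{equation}
A nonzero $q\in V_M$ with $\ell(q^2)=0$ is called a null vector.
\end{definition}
By Parseval's identity and (\ref{two-squares}),
\begin{equation}
 \lambda(t)=\min_{0\ne\phi\in V_M}\frac{1}{\mean{\phi^2}}\sum_{j=1}^N\phi(t_j)^2 .
\label{rayleigh}
\end{equation}
Hence null vectors exist and the form $\ell(\phi\psi)$ is positive semidefinite on
$V_M$. It follows that a null vector $q$ satisfies
\begin{equation}
 \ell(q\psi)=0\qquad\text{for all }\psi\in V_M .
\label{stationary}
\end{equation}
The next fact is classical in the theory of Toeplitz forms; compare also
\cite[Section 3]{AS-26}.
\begin{proposition}\label{p-zeros}
There is a null vector of the form
\begin{equation}
 q(\theta)=\prod_{i=1}^{M-1}\sin\tfrac12(\theta-z_i),
\label{q-prod}
\end{equation}
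with $z_1,\dots,z_{M-1}$ real and not necessarily distinct.
\end{proposition}
Proof - By the Fej\'er--Riesz theorem a nonnegative trigonometric polynomial $w$
of degree less than $M$ equals $|p(e^{i\theta})|^2$ with $\deg p<M$. So
$\ell(w)\ge0$, by (\ref{two-squares}). Take any null vector, suppose it has $m$
real zeros modulo $2\pi$, and write it as $Qg$, where $Q$ is the product of the
$m$ corresponding sines and $g\in V_{M-m}$ has no real zero. Let
$h=\sin^{M-m-1}\frac12\theta\in V_{M-m}$. For small $\epsilon>0$ we have
$g^2\ge\epsilon h^2$ everywhere, and therefore
\[
 0\le\epsilon\,\ell(Q^2h^2)\le\ell(Q^2g^2)=0 .
\]
Thus $Qh$ is a null vector of the form (\ref{q-prod}). $\square$

\medskip
In the equations of \cite[Proposition 1]{WFC-00} the mixed second derivative of
the logarithm of the determinant, with respect to two endpoints, is up to sign
the square of the resolvent kernel joining them. For a translation invariant
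kernel, the second derivative under a rigid displacement of one group of
intervals then involves only the interaction of that group with the others. The
identity we need has the same character, with each group of nodes feeling the
factor of $q$ attached to the other.
\begin{proposition}\label{p-second}
Let $q=Q_1Q_2$ be a null vector, with $Q_i\in V_{d_i+1}$ and $d_1+d_2=M-1$, and
write $W_i=Q_i^2$. Fix $1\le r<N$ and define
\begin{equation}
 G(c)=\sum_{j\le r}q_c(t_j+c)^2+\sum_{j>r}q_c(t_j)^2-\lambda(t)\mean{q_c^2},
 \qquad q_c(\theta)=Q_1(\theta-c)Q_2(\theta).
\label{G-defn}
\end{equation}
Then $q_c\in V_M$, $G(0)=0$ and
\begin{equation}
 G''(0)=\sum_{j\le r}(W_1W_2')'(t_j)+\sum_{j>r}(W_1'W_2)'(t_j).
\label{G-second}
\end{equation}
\end{proposition}
Proof - The first two assertions are clear. Written out,
\[
 G(c)=\sum_{j\le r}W_1(t_j)W_2(t_j+c)+\sum_{j>r}W_1(t_j-c)W_2(t_j)
 -\lambda(t)\mean{W_1(\cdot-c)W_2}.
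\]
We differentiate twice and use $\mean{W_1''W_2}=-\mean{W_1'W_2'}$ to obtain
\[
 G''(0)=\sum_{j\le r}(W_1W_2'')(t_j)+\sum_{j>r}(W_1''W_2)(t_j)
 +\lambda(t)\mean{W_1'W_2'} .
\]
This is the right hand side of (\ref{G-second}) minus $\ell(W_1'W_2')$. But
$W_1'W_2'=4q\,Q_1'Q_2'$ and $Q_1'Q_2'\in V_M$, so $\ell(W_1'W_2')=0$ by
(\ref{stationary}). $\square$

\section{Separated Nodes}
Fix $2\le M\le N$ and $0<\delta\le2\pi/N$. A configuration $t$ is called
admissible if
\begin{equation}
 t_{j+1}-t_j\ge\delta,\qquad j=1,\dots,N,
\label{admissible}
\end{equation}
and the $j$th spacing is called slack if the inequality is strict. An admissible
configuration with at most one slack spacing is, as a subset of the circle, a
rotation of
\begin{equation}
 t^\delta=(\delta,2\delta,\dots,N\delta).
\label{run}
\end{equation}

\subsection{The Extremal Configuration}
The function $\lambda(t)$ is continuous and invariant under rotation, and the
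admissible configurations with $t_1=0$ form a compact set. So the minimum of
$\lambda$ over admissible configurations is attained. If $t$ is a minimiser then
\begin{equation}
 \sum_{j=1}^N\phi(\tilde t_j)^2-\lambda(t)\mean{\phi^2}\ge0
 \qquad\text{for all admissible $\tilde t$ and all $\phi\in V_M$}.
\label{global}
\end{equation}
We first record what this says to first order.
\begin{proposition}\label{p-first}
Let $t$ be a minimiser whose $r$th and $N$th spacings are slack, where
$1\le r<N$. Let $q$ be a null vector, $w=q^2$, and
\begin{equation}
 P_j=-\sum_{i=1}^jw'(t_i),\qquad j=0,\dots,N .
\label{P-defn}
\end{equation}
Then $P_j\ge0$ for all $j$, and $P_0=P_r=P_N=0$.
\end{proposition}
Proof - Replace $t_1,\dots,t_j$ by $t_1-\epsilon,\dots,t_j-\epsilon$. For $j<N$
this lengthens the $j$th spacing, shortens the $N$th and changes no other, while
for $j=N$ it is a rotation. The new configuration is therefore admissible for
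small $\epsilon>0$, and for $j=r$ and $j=N$ also for small $\epsilon<0$. With
$\phi=q$ the left hand side of (\ref{global}) equals
$\epsilon P_j+{\rm O}(\epsilon^2)$, which gives the result. $\square$

\medskip
The $P_j$ are the Lagrange multipliers of (\ref{admissible}), and may be thought
of as the pressure between neighbouring nodes. Their sign is what controls
(\ref{G-second}).
\begin{proposition}\label{p-main}
For $2\le M\le N$ and every admissible $t$,
\begin{equation}
 \lambda(t)\ge\lambda(t^\delta),
\label{vandermonde}
\end{equation}
with equality only if the nodes are a rotation of (\ref{run}).
\end{proposition}
Proof - It is enough to show that a minimiser $t$ cannot have two slack spacings.
Suppose it has, and relabel the nodes cyclically so that these are the $r$th and
the $N$th, with $1\le r<N$. Take the null vector (\ref{q-prod}) and put $w=q^2$.

Choose $s_0\in(t_N-2\pi,t_1)$ and $s_1\in(t_r,t_{r+1})$. Changing at most the sign
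of $q$, we may assume that every $z_i$ lies in $[s_0,s_0+2\pi)$. Let $Q_1$ be the
product of the factors in (\ref{q-prod}) with $z_i<s_1$, and $Q_2$ the product of
the others, and let $d_1,d_2$ be the numbers of factors. An empty product is $1$.
Then $Q_2$ has no zero on $[t_1,t_r]$ and $Q_1$ has no zero on $[t_{r+1},t_N]$.
On these intervals the respective logarithmic derivatives $v_2=W_2'/W_2$ and
$v_1=W_1'/W_1$ are smooth. Since $v_i$ is a sum of $d_i$ terms
$\cot\frac12(\theta-z)$, we have
\begin{equation}
 v_2'\le-\tfrac12d_2\ \text{ on }[t_1,t_r],\qquad
 v_1'\le-\tfrac12d_1\ \text{ on }[t_{r+1},t_N].
\label{concave}
\end{equation}

Displacing $t_1,\dots,t_r$ by a small $c$ of either sign leaves the configuration
admissible. So (\ref{global}) shows that the function (\ref{G-defn}) has a local
minimum at $c=0$, whence
\begin{equation}
 G''(0)\ge0 .
\label{G-pos}
\end{equation}
On the other hand $W_1W_2'=wv_2$ on $[t_1,t_r]$, and $w'(t_j)=P_{j-1}-P_j$.
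Summing by parts with $P_0=P_r=0$, the first sum in (\ref{G-second}) becomes
\begin{align}
 \sum_{j\le r}(wv_2)'(t_j)
 &=\sum_{j\le r}w(t_j)v_2'(t_j)
  +\sum_{j=1}^{r-1}P_j\bigl[v_2(t_{j+1})-v_2(t_j)\bigr]\nonumber\\
 &\le-\tfrac12d_2\sum_{j\le r}w(t_j),
\label{abel}
\end{align}
where we have used (\ref{concave}) and $P_j\ge0$. The second sum is treated in the
same way, with $v_1$ in place of $v_2$ and $P_r=P_N=0$. Altogether
\begin{equation}
 G''(0)\le-\tfrac12d_2\sum_{j\le r}w(t_j)-\tfrac12d_1\sum_{j>r}w(t_j).
\label{G-neg}
\end{equation}

The right hand side is strictly negative. If $d_1$ and $d_2$ are both positive,
this is because $q$ has only $M-1<N$ zeros and so does not vanish at every node.
If $d_1=0$, then $d_2=M-1\ge1$ and $w=W_2$ is positive at $t_1$. If $d_2=0$, then
$d_1\ge1$ and $w=W_1$ is positive at $t_N$. This contradicts (\ref{G-pos}).
$\square$

\subsection{Special Cases}
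For $M=2$ one has $\lambda(t)=N-|\sum_je^{it_j}|$, and (\ref{vandermonde}) is the
statement that the resultant of $N$ separated unit vectors is longest when they
are packed together. For $M=N$ the result identifies the square Vandermonde
matrix with $\delta$-separated nodes on the circle whose inverse has the largest
norm. (For $M=1$, which we have excluded, $\lambda(t)=N$ for all $t$.)

The hypothesis $N\ge M$ cannot be dropped. For $N=2$ and $M\ge3$ the squared
singular values are
\begin{equation}
 M\pm\left|\frac{\sin\frac12M(t_2-t_1)}{\sin\frac12(t_2-t_1)}\right| .
\label{two-nodes}
\end{equation}
With $\delta=2\pi/M$ the two rows are orthogonal at spacing $\delta$, but not at
the admissible spacing $3\pi/M$. So off the grid the packed configuration need
not be extremal for either singular value when $N<M$. This is why the complement
is taken in the next section.

\section{The Fourier Matrix}
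For $1\le M<L$ and a set $\Lambda\subset\ZZ/L\ZZ$ with $k$ elements, $1\le k<L$,
let
\begin{equation}
 A^M_\Lambda=L^{-1/2}\bigl[e^{2\pi ilj/L}\bigr]_{0\le l<M,\ j\in\Lambda},
 \qquad K^M_\Lambda=(A^M_\Lambda)^\dagger A^M_\Lambda .
\label{fourier}
\end{equation}
Any other $M$ consecutive rows give the same matrix up to a diagonal unitary
factor. We write $\sigma_{\max}$ and $\sigma_{\min}$ for the largest and smallest
of the $\min(M,k)$ singular values, and put $\Lambda_0=\{1,\dots,k\}$. By an
interval we mean a translate of $\Lambda_0$ modulo $L$.

\subsection{Extreme Singular Values}
\begin{proposition}\label{p-fourier}
For every $\Lambda$ with $k$ elements,
\begin{equation}
 \sigma_{\max}(A^M_\Lambda)\le\sigma_{\max}(A^M_{\Lambda_0}),\qquad
 \sigma_{\min}(A^M_\Lambda)\ge\sigma_{\min}(A^M_{\Lambda_0}).
\label{fourier-ineq}
\end{equation}
If $2\le M\le L-k$, equality in the first holds only for intervals. If
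$2\le M\le k$ or $k\le M\le L-2$, equality in the second holds only for
intervals.
\end{proposition}
Proof - For $M=1$ the only singular value is $(k/L)^{1/2}$ and there is nothing
to prove, so let $M\ge2$. For a polynomial $p$ of degree less than $M$, the
average of $|p|^2$ over the $L$th roots of unity equals its mean over the circle.
Therefore
\begin{equation}
 \sigma_{\max}(A^M_\Lambda)^2
 =\max_p\frac{\sum_{j\in\Lambda}|p(e^{2\pi ij/L})|^2}{L\mean{|p|^2}}
 =1-\min_p\frac{\sum_{j\notin\Lambda}|p(e^{2\pi ij/L})|^2}{L\mean{|p|^2}} .
\label{complement}
\end{equation}
If $L-k<M$ the last minimum is zero for every $\Lambda$. If $L-k\ge M$ it equals
$\lambda(t)/L$, where $t$ consists of the $N=L-k$ nodes $2\pi j/L$ with
$j\notin\Lambda$. These are admissible for $\delta=2\pi/L$, and are a rotation of
(\ref{run}) exactly when $\Lambda$ is an interval. The assertions about
$\sigma_{\max}$ now follow from Proposition \ref{p-main}.

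If $k\ge M$ then $\sigma_{\min}(A^M_\Lambda)^2=\lambda(t)/L$, where now $t$
consists of the nodes $2\pi j/L$ with $j\in\Lambda$, and Proposition \ref{p-main}
applies directly. If $k\le M$ then $\sigma_{\min}(A^M_\Lambda)^2$ is the least
eigenvalue of $K^M_\Lambda$. The columns of the full Fourier matrix are
orthonormal, and its remaining $L-M$ rows are consecutive, so
\begin{equation}
 K^M_\Lambda+D^\dagger K^{L-M}_\Lambda D=1,\qquad
 D={\rm diag}\bigl(e^{2\pi iMj/L}\bigr)_{j\in\Lambda}.
\label{duality}
\end{equation}
Hence $\sigma_{\min}(A^M_\Lambda)^2=1-\sigma_{\max}(A^{L-M}_\Lambda)^2$, and we
apply the first part with $L-M$ in place of $M$. $\square$

\medskip
In particular, for consecutive rows, the condition number is greatest for the
contiguous submatrices studied in \cite{Ba-22}, and both restricted isometry
constants of every order are attained by them. In probabilistic terms
$K^M_\Lambda$ is the correlation kernel, restricted to $\Lambda$, of $M$ points on
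the $L$th roots of unity with the weight of the circular unitary ensemble. For
$k\le M$, all the zeros of the generating function $\det(1-\xi K^M_\Lambda)$ thus
lie between the extreme zeros for an interval.

\subsection{Special Cases}
For $\Lambda=\{0,n\}$ the eigenvalues of $K^M_\Lambda$ are given by
(\ref{two-nodes}), divided by $L$, with $t_2-t_1=2\pi n/L$. Both parts of
(\ref{fourier-ineq}) then reduce, when $M\ge2$, to
\begin{equation}
 \frac{|\sin(\pi Mn/L)|}{\sin(\pi n/L)}\le\frac{\sin(\pi M/L)}{\sin(\pi/L)},
 \qquad n=1,\dots,L-1 .
\label{k2}
\end{equation}
As we saw in Subsection 3.2, this can fail for non-integer $n$.

The rows must be consecutive. If $L=Mk$, the submatrix whose rows are the
multiples of $k$ and whose columns are the multiples of $M$ has all its entries
equal, and so has norm $1$. For $M,k\ge2$ we have $L-k\ge M$, and by
(\ref{complement}) the contiguous submatrix of that size has norm less than $1$.

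\subsection{Bulk Scaling}
\begin{proposition}\label{p-sine}
For $0<y<1$ and every $\Lambda\subset\ZZ$ with $k$ elements, the spectrum of
$S_\Lambda$ is contained in $[\lambda_k^-(y),\lambda_k^+(y)]$. Equivalently,
(\ref{main}) holds.
\end{proposition}
Proof - Put $M=\lfloor yL\rfloor$ and let $L\to\infty$. For large $L$ the elements
of $\Lambda$ are distinct modulo $L$, and $k\le M$. The $(j,j')$ entry of
$K^M_\Lambda$ is a Riemann sum, with limit
\[
 \int_0^ye^{2\pi ix(j'-j)}dx=e^{i\pi y(j'-j)}\,\frac{\sin\pi y(j-j')}{\pi(j-j')} .
\]
So $K^M_\Lambda$ converges to a matrix unitarily equivalent to $S_\Lambda$, and
likewise for $\Lambda_0$. Eigenvalues depend continuously on the entries, and the
result follows from (\ref{fourier-ineq}). $\square$

\medskip
The upper bound says that a square summable sequence whose Fourier transform is
supported in $[-\pi y,\pi y]$ has at most the fraction $\lambda^+_k(y)$ of its
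energy on any $k$ sites. This is the Donoho--Stark conjecture for sequences. The
lower bound says that consecutive integers are the worst support in the problem
of \cite{DN-15}, for all $k$ and $y$. Strict inequalities are not preserved by the
limit, and we make no claim of uniqueness here.

\subsection{Explicit Bounds}
Since the extremal polynomials in (\ref{main}) have consecutive frequencies, the
constant can be estimated by the usual methods of potential theory.
\begin{proposition}\label{p-explicit}
Let $\rho=\tan^2(\pi y/4)$. For all $k\ge1$ and $0<y<1$,
\begin{equation}
 \tfrac14\,y\rho^{k-1}\le\lambda^-_k(y)\le4k\,y\rho^{k-1}.
\label{explicit}
\end{equation}
\end{proposition}
Proof - Put $a=\pi y$, $s=\sin\frac12a$ and
$\Gamma=\{e^{i\theta}:|\theta|\le a\}$, and note that $s\ge y$. Let $R(z)$ be the
branch of $(z^2-2z\cos a+1)^{1/2}$ which is analytic off $\Gamma$ and asymptotic
to $z$ at infinity, and set
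\begin{equation}
 \Psi(z)=\frac{z-1+R(z)}{2s}.
\label{Psi}
\end{equation}
Then $\Psi(z)\sim z/s$ at infinity. As $R$ is negative on $(-\infty,0]$ we have
$\Psi(0)=-1/s$, and the identity $(z-1)^2-R^2=-4s^2z$ shows that $\Psi$ has no
zeros. On the unit circle $z-1=2ie^{i\theta/2}\sin\frac12\theta$ and
$R^2=4e^{i\theta}(s^2-\sin^2\frac12\theta)$. It follows that $|\Psi|=1$ on both
sides of $\Gamma$, and that on the rest of the circle
\begin{equation}
 |\Psi|\le\frac{1+\cos\frac12a}{s}=\rho^{-1/2}.
\label{Psi-bound}
\end{equation}

Let $p$ have degree less than $k$, and write
$J=(2\pi)^{-1}\int_{-a}^a|p(e^{i\theta})|^2d\theta$. The function
$F=p/\Psi^{k-1}$ is bounded and analytic off $\Gamma$, including at infinity. We
integrate $F^2/\Psi$ round a large circle and shrink the contour onto the two
sides of $\Gamma$, which gives $s|F(\infty)|^2\le2J$. Now $|F(\infty)|$ and
$|F(0)|$ are $s^{k-1}$ times the moduli of the coefficients of $z^{k-1}$ and $z^0$
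in $p$. The same bound applied to $z^{k-1}\overline{p(1/\bar z)}$ therefore gives
$s|F(0)|^2\le2J$.

Let $F_+$ and $F_-$ be the boundary values of $F$ on the circle from inside and
from outside. They agree off $\Gamma$, and have modulus $|p|$ on $\Gamma$. The
mean value property of $F(z)\overline{F(1/\bar z)}$ in the disc gives
$\mean{F_+\overline{F_-}}=F(0)\overline{F(\infty)}$, and so
\[
 \frac1{2\pi}\int_{a<|\theta|\le\pi}|F|^2d\theta\le|F(0)F(\infty)|+J\le\frac{3J}{y}.
\]
Together with (\ref{Psi-bound}) this yields
$\mean{|p|^2}\le J+3\rho^{1-k}J/y\le4\rho^{1-k}J/y$, which is the lower bound.

For the upper bound take $\phi(\theta)=T_{k-1}(s^{-1}\sin\frac12\theta)$, with
$T_{k-1}$ the Chebyshev polynomial. This belongs to $V_k$, and $|\phi|\le1$ on
$[-a,a]$, so the corresponding $J$ is at most $y$. By the Cauchy--Schwarz
inequality $k\mean{\phi^2}\ge\phi(\pi)^2=T_{k-1}(1/s)^2\ge\frac14\rho^{1-k}$.
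$\square$

\medskip
The two sides of (\ref{explicit}) differ by the factor $16k$, whatever the value
of $y$. According to the asymptotic formula in \cite{Sl-78}, which we do not
need, the true order for fixed $y$ is $k^{1/2}\rho^k$. The base $\rho$ persists in
higher dimensions.
\begin{proposition}\label{p-dim}
If $f$ is a trigonometric polynomial in $d$ variables with at most $k$ terms,
then
\begin{equation}
 \frac1{(2\pi)^d}\int_{[-\pi y,\pi y]^d}|f|^2\,d\theta\ \ge\
 \Bigl(\frac y4\Bigr)^d\rho^{k-1}\|f\|^2 ,
\label{dim}
\end{equation}
where $\|f\|^2$ is the sum of the squared moduli of the coefficients. The best
constant in (\ref{dim}) is at most $4k\,y^d\rho^{k-1}$.
\end{proposition}
Proof - For $d=1$ combine Propositions \ref{p-sine} and \ref{p-explicit}. For
$d>1$ write $f=\sum_{j=1}^rf_j(\theta_2,\dots,\theta_d)e^{in_j\theta_1}$ with the
$n_j$ distinct and the $f_j$ nonzero. Each $f_j$ has at most $k-r+1$ terms. By the
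case $d=1$, the integral over $\theta_1$, divided by $2\pi$, is at least
$\frac14y\rho^{r-1}\sum_j|f_j|^2$. By induction the remaining integrations supply
the factor $(y/4)^{d-1}\rho^{k-r}$. For the last assertion take $f$ to depend on
$\theta_1$ alone and use (\ref{explicit}). $\square$

\section{Reductions to Edge Intervals}
We now turn to symmetric sets, for which the problem factors as in
\cite[eq.~(1.6)]{WFC-00}. Let
\begin{equation}
 \theta_j=\frac{\pi(2j-1)}{2L},\qquad j=1,\dots,L,
\label{cos-grid}
\end{equation}
so that the $2L$ points $\pm\theta_j$ are equally spaced on the circle, and let
$2\le M<2L$. Restrict the even and the odd members of $V_M$ to the points
(\ref{cos-grid}). For $\Lambda\subset\{1,\dots,L\}$, let $K^+_\Lambda$ and
$K^-_\Lambda$ be the principal submatrices, indexed by $\Lambda$, of the
orthogonal projections of $\mathbb R^L$ onto these two subspaces. Their largest
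eigenvalues are
\begin{equation}
 \kappa^\pm(\Lambda)=\max_{\phi}\
 \frac{\sum_{j\in\Lambda}\phi(\theta_j)^2}{\sum_{j=1}^L\phi(\theta_j)^2},
\label{kappa}
\end{equation}
the maximum being over the nonzero even, respectively odd, $\phi\in V_M$.

For $M=2m-1$ the even functions are spanned by $\cos l\theta$, and for $M=2m$ by
$\cos(l+\frac12)\theta$, with $0\le l<m$. These give the first $m$ rows of the
discrete cosine transforms of types II and IV. In the variable $x=\cos\theta$ they
correspond to the Jacobi weights $(1-x)^{-1/2}(1+x)^{\mp1/2}$, and
$\Lambda_0=\{1,\dots,k\}$ is an edge interval at $x=1$.

Let $\tilde\Lambda=\{\pm\theta_j:j\in\Lambda\}$, and let $K_{\tilde\Lambda}$ be
the matrix (\ref{fourier}) for this subset of the grid of $2L$ points. The
rotation of the grid does not affect its spectrum. Even and odd functions are
orthogonal on any symmetric set, so
\begin{equation}
 \det(1-\xi K_{\tilde\Lambda})=\det(1-\xi K^+_\Lambda)\,\det(1-\xi K^-_\Lambda).
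\label{factor}
\end{equation}
\begin{proposition}\label{p-cos}
For every $\Lambda\subset\{1,\dots,L\}$ with $k$ elements, $1\le k<L$,
\begin{equation}
 \kappa^\pm(\Lambda)\le\kappa^+(\Lambda_0).
\label{edge}
\end{equation}
If $M$ is even, then the least eigenvalue of $K^+_\Lambda$ is minimised by the
opposite edge interval $\{L-k+1,\dots,L\}$.
\end{proposition}
Proof - By (\ref{factor}) the largest eigenvalue of $K_{\tilde\Lambda}$ is the
greater of $\kappa^\pm(\Lambda)$. The set $\tilde\Lambda_0$ is an interval of $2k$
points, so Proposition \ref{p-fourier} gives
$\kappa^\pm(\Lambda)\le\max\{\kappa^+(\Lambda_0),\kappa^-(\Lambda_0)\}$. To see
that the even factor prevails, let $q\in V_M$ be odd and nonzero. Then $q(0)=0$,
and so
\[
 \phi(\theta)=q(\theta)\,\frac{\cot\frac12\theta}{\cot\frac12\theta_k}
\]
is a nonzero even member of $V_M$. It satisfies $|\phi(\theta_j)|\ge|q(\theta_j)|$
for $j\le k$, and the reverse inequality for $j>k$. Hence
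$\kappa^+(\Lambda_0)\ge\kappa^-(\Lambda_0)$, which proves (\ref{edge}).

Now let $M=2m$. The $L$ functions $\cos(l+\frac12)\theta$, $0\le l<L$, are
orthogonal on the points (\ref{cos-grid}). Since $\cos L\theta_j=0$ and
$\theta_{L+1-j}=\pi-\theta_j$,
\[
 \cos\bigl(L-l-\tfrac12\bigr)\theta_j=(-1)^{j-1}\sin\bigl(l+\tfrac12\bigr)\theta_j
 =(-1)^{j-1+l}\cos\bigl(l+\tfrac12\bigr)\theta_{L+1-j}.
\]
So, up to signs, the last $L-m$ rows of the transform are the first $L-m$ rows
read backwards. As in (\ref{duality}), the least eigenvalue of $K^+_\Lambda$ is
then $1-\kappa^+(L+1-\Lambda)$, with $\kappa^+$ computed for $2(L-m)$ in place of
$M$. The last assertion follows from (\ref{edge}). $\square$

\medskip
The odd factor is not in general extremal at an edge. For $M=3$ and $k=1$ the
quantity $\kappa^-(\{j\})$ is proportional to $\sin^2\theta_j$, which is largest
in the middle.

Our results concern the extreme zeros of the generating function. We have not
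proved that an interval minimises the gap probability $\det(1-K^M_\Lambda)$
itself. Nor have we identified the worst configuration off the grid when $N<M$,
where by (\ref{two-nodes}) the answer must depend on the size of $M\delta$.

\end{document}
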